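\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\V}{\mathbb{V}}
\newcommand{\GS}{\mathfrak{S}}
\newcommand{\GM}{\mathfrak{M}}
\newcommand{\GQ}{\mathfrak{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\cris}{\mathrm{cris}}

\begin{document}
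\title{Crystalline Lifts of $F$-isocrystals over Affine Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $k$ be a perfect field of characteristic $p$ and let $T$ be a smooth formal lift to $W(k)$ of an affine curve. We prove that every convergent $F$-isocrystal on the curve comes from a crystalline $\Z_p$-local system on the generic fiber of $T$, after a finite extension of the ground field. One can prescribe any Hodge-Tate weights which have no gaps and satisfy Mazur's inequality at the generic point. For an absolutely irreducible connection no other weights occur. This extends the existence theorem of Fontaine and Rapoport from a point to a curve. We also determine which $F$-isocrystals underlie a Fontaine-Laffaille module with given gap-free weights, over $W(k)\llbracket t\rrbracket$ and over small base rings of relative dimension one.
\end{abstract}
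\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$, and let $K_0=W[p^{-1}]$. Let $T$ be the $p$-adic completion of a smooth $W$-algebra whose special fiber $C$ is a geometrically connected curve. For a finite extension $K/K_0$ we write $X_K$ for the affinoid curve $\Spa(T\otimes_WK)$. A crystalline representation gives an isocrystal with a filtration, and we call the jumps of this filtration its Hodge-Tate weights. Over a point, one knows exactly which isocrystals and weights arise. We begin by recalling the answer.

\begin{definition}
Let $\nu=(\nu_1\geq\cdots\geq\nu_n)$ and $\mu=(\mu_1\geq\cdots\geq\mu_n)$ be sequences of rational numbers. We write $\nu\leq\mu$ if $\nu_1+\cdots+\nu_i\leq\mu_1+\cdots+\mu_i$ for all $i$, with equality for $i=n$. A \emph{type} is such a sequence $\mu$ of integers. It is \emph{gap-free} if $\mu_i-\mu_{i+1}\leq1$ for all $i$.
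\end{definition}

\begin{theorem}[{\cite[Th\'eor\`eme 1]{FR}, \cite{CF}}]\label{classical}
Suppose $k$ is algebraically closed. An isocrystal over $k$ with slopes $\nu$ comes from a crystalline representation of $G_{K_0}$ with Hodge-Tate weights $\mu$ if and only if $\nu\leq\mu$.
\end{theorem}

In the relative case there are now several classification theorems. For weights in $[0,p-2]$, Faltings \cite{Faltings} extended the functor of Fontaine and Laffaille \cite{FL} to smooth bases. Hokaj \cite{Hokaj} and W\"urthen \cite{Wurthen} showed that it reaches every crystalline lattice. For arbitrary weights there is the prismatic classification of \cite{DLMS} and \cite{GR}. These theorems do not say which $F$-isocrystals occur. To produce a local system from an $F$-isocrystal one needs a filtration which is admissible at every point of $X_K$, classical or not, and which also solves the differential equation of Griffiths transversality. Our aim is to construct such filtrations, and so to prove Theorem \ref{classical} over $C$.

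\begin{definition}
Let $D$ be a convergent $F$-isocrystal on $C$. A \emph{crystalline lift of $D$ of type $\mu$ over $K$} is a crystalline $\Z_p$-local system on $X_K$ with Hodge-Tate weights $\mu$ whose $F$-isocrystal is the base change of $D$ to the residue field of $K$.
\end{definition}

\begin{theorem}\label{main}
Let $D$ be a convergent $F$-isocrystal on $C$ with generic slopes $\nu$, and let $\mu$ be a gap-free type. Then $D$ has a crystalline lift of type $\mu$ over some finite extension of $K_0$ if and only if $\nu\leq\mu$.
\end{theorem}

There is no restriction on $p$ or on the size of the weights. The Newton polygon of $D$ may jump, and $C$ is neither shrunk nor replaced by a cover.

Among the types $\mu\geq\nu$ there is a smallest one, which we call $\hat\nu$ (Lemma \ref{rounding}). Drinfeld and Kedlaya proved that consecutive generic slopes of an indecomposable convergent $F$-isocrystal differ by at most $1$ \cite[Theorem 1.1.5]{DK}. Together with Theorem \ref{main}, this gives the following.

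\begin{theorem}\label{every}
Let $D$ be a convergent $F$-isocrystal on $C$ with generic slopes $\nu$.
\begin{enumerate}
\item $D$ has a crystalline lift of type $\hat\nu$ over some finite extension of $K_0$.
\item Suppose the connection of $D$ is irreducible on $X_K$ for every $K$. Then the types of the crystalline lifts of $D$ are exactly the gap-free types $\mu\geq\nu$.
\end{enumerate}
\end{theorem}

For example, the relative crystalline cohomology of any smooth proper family over $C$ has a crystalline lift, whether or not the family lifts to characteristic zero. In the Fontaine-Laffaille range we can also say when no extension of $K_0$ is needed. See Section \ref{FLsection} for the definitions.

\begin{theorem}\label{FLtheorem}
Let $p>2$. Suppose that $T$ is small, or replace $T$ by $W\llbracket t\rrbracket$. Let $D$ be an $F$-isocrystal over $T$ and let $\mu$ be a gap-free type with entries in $[0,p-2]$. The following are equivalent.
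\begin{enumerate}
\item $D$ has a crystalline lift of type $\mu$ over $K_0$.
\item $D\cong M[p^{-1}]$ for a Fontaine-Laffaille module $M$ of type $\mu$ over $T$.
\item $D$ contains a lattice of constant type $\mu$.
\end{enumerate}
\end{theorem}

The new implication here is $(3)\Rightarrow(2)$. Condition (3) involves only the Frobenius of $D$.

Our strategy is to treat admissibility and transversality separately. In Section \ref{admissiblesection} we ignore the connection. We factor the Frobenius of a lattice in $D$ into steps killed by $p$, and deform these steps to obtain a Kisin module over $T\llbracket u\rrbracket$. Because $\mu$ has no gaps, the deformation fails to have type $\mu$ only on a locus of codimension two, which a curve can avoid. The Kisin module gives an admissible $\BdR^+$-lattice. Colmez's theorem that $\overline{\Q}_p$ is dense in $\BdR^+$ lets us replace this lattice by an admissible filtration over a finite extension.

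This filtration has no reason to be transverse. However, $D$ is isomorphic to its pullback by any power of Frobenius. Pulling back makes the failure of transversality tend to zero, while the size of the perturbations which preserve admissibility stays the same. In Section \ref{transversesection} we show that a sufficiently small failure can be removed exactly by a small perturbation. This uses the absence of gaps a second time.

For weights in $\{0,1\}$, Theorem \ref{main} can be obtained from Dieudonn\'e theory and the lifting of $p$-divisible groups \cite{Katz,deJong,Illusie}. Transversality is an empty condition in that case. Drinfeld and Kedlaya present their theorem as an analogue of Griffiths transversality, and Theorem \ref{every} supplies an actual transverse filtration on an affine curve. Our generic lattice is modeled on Oort's minimal $p$-divisible groups \cite{Oort}. The passage from Kisin modules to $\BdR^+$-lattices follows \cite{Kisin}, \cite{GL} and \cite{SW}. Section \ref{transversesection} is a $p$-adic use of the Nash-Gromov method for underdetermined equations \cite[\S2.3]{Gromov}.

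Both halves of the proof use that $C$ is affine of dimension one. We prove nothing for proper curves or in higher dimension, and we give no bound on $[K:K_0]$. For a reducible connection we do not classify the types with gaps.

\section{Preliminary Results on Isocrystals and Local Systems}

\subsection{Base Ring Conventions}

\begin{convention}
A \emph{curve ring} is a ring $T$ as in the introduction. It is \emph{small} if it is $p$-adically completed \'etale over $W\langle t^{\pm1}\rangle$. A \emph{base ring} is a curve ring or $W\llbracket t\rrbracket$. We fix a lift of Frobenius $\varphi$ on $T$ and put $B=T[p^{-1}]$.
\end{convention}

A base ring is regular of dimension two, $B$ and $T/p$ are Dedekind domains, and $\varphi$ is finite and flat. Let $\Omega_T$ be the invertible module of continuous differentials and let $\Omega=\Omega_T[p^{-1}]$. We have $\varphi(\Omega_T)\subset p\Omega_T$. The field of constants of $\mathrm{Frac}(B)$ is $K_0$.

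We use two kinds of scalar extension. For $K/K_0$ finite, a subscript $K$ means $\otimes_{K_0}K$. For $L/\Q_p$ finite, a subscript $[L]$ means $\otimes_{\Q_p}L$. Thus $B_{[L]}$ is a finite product of rings $B_K$, and for a curve ring $X_{[L]}=\Spa(B_{[L]})$ is a disjoint union of curves $X_K$. The advantage of $B_{[L]}$ is that $\varphi\otimes1$ acts on it. We again call this map $\varphi$. It is an isometry for the submultiplicative norm with unit ball $T\otimes_{\Z_p}\cO_L$.

\subsection{$F$-isocrystals and Filtrations}

An \emph{$F$-isocrystal over $T$} is a finite projective $B$-module $D$ with a connection $\nabla$ and a horizontal isomorphism $F:\varphi^*D\to D$. For a curve ring these are the convergent $F$-isocrystals on $C$. We write $n$ for the rank. The iterates of $F$ are isomorphisms of $F$-isocrystals
\begin{equation}\label{pullbackiso}
\varphi^{m*}D\cong D\qquad(m\geq0).
\end{equation}
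We fix a presentation of $D$ as a direct summand of a finite free module. Endomorphisms of $\varphi^{m*}D_{[L]}$ are then matrices over $B_{[L]}$, and we give them the maximum norm.

A \emph{filtration of type $\mu$} is a decreasing filtration by direct summands whose $j$th graded piece has constant rank equal to the multiplicity of $j$ in $\mu$. It is \emph{transverse} if $\nabla\Fil^j\subset\Fil^{j-1}\otimes\Omega$ for all $j$. We use the covariant functor $D_{\cris}$, so that $\Z_p(-1)$ has weight $1$. For $T=W\llbracket t\rrbracket$, a crystalline local system means a crystalline representation of $\pi_1(\mathrm{Spec}\,B)$ in the sense of \cite{Brinon}.

\subsection{Fontaine-Laffaille Modules}\label{FLsection}

A \emph{lattice} in $D$ is a finite projective $T$-submodule $M$ with $M[p^{-1}]=D$. It has \emph{constant type $\mu$} if there is a decomposition $\varphi^*M=\bigoplus_jG_j$ such that $M=\bigoplus_jp^{-j}F(G_j)$ and the rank of $G_j$ is the multiplicity of $j$ in $\mu$.

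\begin{definition}
Let $\mu$ have entries in $[0,p-2]$. A \emph{Fontaine-Laffaille module of type $\mu$} is a lattice $M$ in an $F$-isocrystal, on which $\nabla$ is integral and topologically quasi-nilpotent, together with a transverse filtration of $M$ of type $\mu$ such that
\begin{equation}\label{divisible}
F(\varphi^*\widetilde M)=M,\qquad\text{where }\widetilde M=\sum_jp^{-j}\Fil^jM.
\end{equation}
\end{definition}

We allow $M$ to be projective rather than free. Up to a Tate twist in the normalization, the classification theorem reads as follows.

\begin{theorem}[\cite{Faltings,Hokaj,Wurthen}]\label{classification}
Let $p>2$ and let $T$ be small or $W\llbracket t\rrbracket$. There is an equivalence $T_{\cris}$ from Fontaine-Laffaille modules over $T$ to crystalline $\Z_p$-representations of $\pi_1(\mathrm{Spec}\,B)$ with weights in $[0,p-2]$, and $D_{\cris}(T_{\cris}(M))=M[p^{-1}]$ as filtered $F$-isocrystals.
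\end{theorem}

\subsection{The Functor to Local Systems}

For the rest of Section 2, $T$ is a curve ring. For a perfectoid space $S$ over $\Q_p$, let $\mathrm{FF}_S$ be the relative Fargues-Fontaine curve of its tilt. We use the following results of Kedlaya and Liu.

\begin{theorem}[{\cite[Theorems 7.4.5, 8.5.3, 8.5.12]{KL}, \cite[\S\S22.2--22.3]{SW}}]\label{KLtheorem}
\leavevmode
\begin{enumerate}
\item The locus in $S$ where a vector bundle on $\mathrm{FF}_S$ is geometrically trivial is open.
\item The functor $\V\mapsto\V\otimes\cO$ is an equivalence from pro-\'etale $\Q_p$-local systems on $S$ to bundles which are trivial at every geometric point of $S$.
\item For affinoid $S$, $\varphi$-modules over the integral Robba ring are equivalent to $\Z_p$-local systems, compatibly with (2).
\end{enumerate}
\end{theorem}

The $\Z_p$-lattices in a $\Q_p$-local system form an \'etale sheaf. Sections of an \'etale sheaf commute with cofiltered limits of spatial diamonds \cite[Lemma 10.13, Proposition 14.9]{Diamonds}. So a lattice which exists over such a limit exists at some finite stage. We call this \emph{spreading out}.

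Let $S=\Spa(R,R^+)$ be an affinoid perfectoid space over $X_K$, and choose a lift $T\to\Ainf(R^+)$ of $T\to R^+$. Evaluating the isocrystal $D$ on $A_{\cris}(R^+)$ gives a $\varphi$-module $D\otimes_TB_{\cris}^+(R^+)$, and hence a bundle $\cE(D)$ on $\mathrm{FF}_S$. It is independent of the lift. Its completion along the divisor $S\subset\mathrm{FF}_S$ is $D\otimes_T\BdR^+(R)$. For a $\BdR^+(R)$-lattice $\Xi\subset D\otimes_T\BdR(R)$, let $\cE(D,\Xi)$ be the modification of $\cE(D)$ with completion $\Xi$.

Let $\xi=p-[p^\flat]$, or any generator of $\Fil^1\BdR^+(R)$. A filtration of $D_K$ defines the lattice
\[
\Xi(\Fil)=\sum_j\xi^{-j}\,\Fil^j\otimes_{B_K}\BdR^+(R).
\]
If $\Fil$ is transverse, Taylor's formula shows that this lattice is also independent of the lift. The bundles $\cE(D,\Xi(\Fil))$ are then functorial in $S\to X_K$. If they are trivial at all geometric points, Theorem \ref{KLtheorem} gives a $\Q_p$-local system $\V(D,\Fil)$ on $X_K$. The same applies to $X_{[L]}$, where the construction commutes with pullback by $\varphi$.

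\begin{proposition}\label{criterion}
Suppose that $\V(D,\Fil)$ is defined and contains a $\Z_p$-lattice $\Lambda$, and that $C$ has a point over the residue field of $K$. Then $\Lambda$ is a crystalline lift of $D$, of the same type as $\Fil$.
\end{proposition}

\begin{proof}
By construction $\Lambda\otimes\BdR^+=\Xi(\Fil)$. This is the $\BdR^+$-local system attached to $(D_K,\nabla,\Fil)$ in \cite[\S7]{Scholze}, so $\Lambda$ is de Rham and $D_{\mathrm{dR}}(\Lambda)=(D_K,\nabla,\Fil)$. At a classical point $x$, the construction is that of \cite[Chapter 10]{FF}. Hence $\Lambda_x$ is crystalline and $D_{\cris}(\Lambda_x)=D_x$, compatibly with this description of $D_{\mathrm{dR}}$.

A $\Z_p$-local system on the generic fiber of a smooth formal scheme is crystalline if it is so at every classical point \cite[Theorem 1.1]{GY}. Thus $\Lambda$ is crystalline. Let $D'$ be its $F$-isocrystal. We may assume that $K/K_0$ is totally ramified. We have a horizontal isomorphism $\alpha:D'_K\to D_{\mathrm{dR}}(\Lambda)=D_K$, so $\alpha\in H\otimes_{K_0}K$ with $H=\Hom_\nabla(D',D)$.

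Choose a $W$-point $x$ of $T$. Evaluation $H\to\Hom(D'_x,D_x)$ is injective and commutes with Frobenius. The map $\alpha(x)$ is the scalar extension of the isomorphism of isocrystals $D'_x=D_{\cris}(\Lambda_x)=D_x$. Therefore $\alpha$ lies in $H$ and commutes with $F$.
\end{proof}

\subsection{The Perfectoid Base Change}\label{perfectoidsection}

To discuss filtrations which are not transverse, we fix one perfectoid space with one lift. Let $\widetilde T=W((T/p)_{\mathrm{perf}})$ be the $p$-adic completion of $\varinjlim_\varphi T$. From now on put
\[
R=(\widetilde T\,\widehat\otimes_{\Z_p}\cO_{\Cp})[p^{-1}],\qquad S=\Spa(R,R^+),
\]
where $R^+$ is the integral closure of $\widetilde T\,\widehat\otimes\,\cO_{\Cp}$. This is an affinoid perfectoid space. We use the canonical $\varphi$-equivariant lift $\widetilde T\to\Ainf(R^+)$. For a finite extension $L\subset\Cp$ of $\Q_p$, it gives a continuous map $\widetilde T\otimes_{\Z_p}L\to\BdR^+(R)$.

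As a diamond, $S$ is the limit of the spaces $X_{[L]}$ along field extensions and the maps $\varphi$. These transition maps are finite and surjective, so $S\to X_{[L]}$ is surjective. The automorphism $\varphi\otimes1$ of $R$ gives an automorphism of $S$, the \emph{partial Frobenius}.

\begin{definition}
A lattice $\Xi\subset D\otimes_T\BdR(R)$ is \emph{admissible} if $\cE(D,\Xi)\cong\Lambda\otimes\cO$ for a $\Z_p$-local system $\Lambda$ on $S$. A filtration of $D_{[L]}$ is \emph{admissible} if $\Xi(\Fil)$ is.
\end{definition}

\begin{lemma}\label{open}
Let $\Xi$ be admissible and let $h_i$ be automorphisms of $D\otimes_T\BdR^+(R)$ converging to $1$. Then $h_i\Xi$ is admissible for all large $i$.
\end{lemma}

\begin{proof}
Let $P_i$ be the profinite set $\{i,i+1,\ldots,\infty\}$ and put $h_\infty=1$. The ring $\BdR^+$ of $S\times P_1$ is the ring of continuous functions $P_1\to\BdR^+(R)$. So the lattices $h_i\Xi$ form a single lattice over $S\times P_1$ and define a single bundle there.

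The locus where this bundle is geometrically trivial is open and contains $S\times\{\infty\}$. By quasi-compactness it contains some $S\times P_i$, where the bundle comes from a $\Q_p$-local system. This local system has a $\Z_p$-lattice over $S\times\{\infty\}=\varprojlim_jS\times P_j$. By spreading out, it has one over some $S\times P_j$.
\end{proof}

\section{Griffiths Transversality after Frobenius Pullback}\label{transversesection}

In this section $T$ is any base ring. We prove the following theorem and deduce Theorem \ref{FLtheorem}.

\begin{theorem}\label{perturb}
Let $\Fil$ be a filtration of gap-free type on $D_{[L]}$ and let $\delta>0$. For all large $m$ there is an automorphism $\gamma$ of $\varphi^{m*}D_{[L]}$ with $\|\gamma-1\|<\delta$ such that $\gamma(\varphi^{m*}\Fil)$ is transverse.
\end{theorem}

The filtration $\varphi^{m*}\Fil$ is nearly horizontal. Correcting it directly would require integrating arbitrary $1$-forms, which is impossible in $B$. We first bend the filtration by a fixed small amount. The linearized equation at the bent filtration can always be solved.

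\subsection{A Linear System}

Fix $t\in T$ with $dt\neq0$. For $1\leq l<n$ and $c\in\{0,1\}$ put $f_{l,c}=t^{2^{2l+c}}$. For $1\leq l\leq i\leq n$, a \emph{word from $l$ to $i$} is a sequence $w=(c_{i-1},\ldots,c_l)$ of elements of $\{0,1\}$. Let $\mathcal W_i$ be the set of words from any $l$ to $i$. It includes the empty word $\emptyset$. If $w$ goes from $l+1$ to $i$, then appending $c$ gives a word $wc$ from $l$ to $i$. The exponents
\[
e(w)=\sum_{j=l}^{i-1}2^{2j+c_j}\qquad(w\in\mathcal W_i)
\]
are pairwise distinct.

\begin{lemma}\label{scalar}
There is a constant $c_0$ with the following property. Given $\omega_w\in\Omega_{[L]}$ for each nonempty $w\in\mathcal W_i$, there are $x_w\in B_{[L]}$ for $w\in\mathcal W_i$ such that
\[
dx_{wc}-x_w\,df_{l,c}=\omega_{wc}\quad\text{for all }wc,\qquad\max\|x_w\|\leq c_0\max\|\omega_w\|.
\]
\end{lemma}

\begin{proof}
We may take $L=\Q_p$. By the open mapping theorem it is enough to prove solvability. Give $V=B^{\mathcal W_i}$ the connection
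\[
(\nabla x)_\emptyset=dx_\emptyset,\qquad(\nabla x)_{wc}=dx_{wc}-x_w\,df_{l,c},
\]
and let $H\subset V$ be the summand indexed by $\emptyset$. We must show that the $B$-submodule
\[
U=\{v\in V: v\otimes\Omega\subset\nabla V+H\otimes\Omega\}
\]
is all of $V$. It contains $H$. Since $\Omega$ has rank one, for a vector field $\zeta$ and a form $\omega$ we have
\[
\nabla_\zeta v\otimes\omega=\langle\zeta,\omega\rangle\nabla v=\nabla(\langle\zeta,\omega\rangle v)-v\otimes d\langle\zeta,\omega\rangle.
\]
Hence $U$ is stable under $\nabla$, and $V/U$ is projective because it carries a connection.

Integrating polynomials in $t$ gives a horizontal basis of $V$. So $V/U$ is generated by horizontal sections and is a trivial connection. If $U\neq V$, there is therefore a nonzero horizontal linear form $\lambda=\sum\lambda_wx_w$ on $V$ with $\lambda_\emptyset=0$. Horizontality says that $d\lambda_w=-\sum_c\lambda_{wc}\,df_{l,c}$. Solve these equations starting from the longest words, with constants of integration $b_w\in K_0$. This gives
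\[
\lambda_\emptyset=\sum_wq_wb_wt^{e(w)}\qquad\text{with }q_w\in\Q^\times.
\]
The exponents are distinct and $t$ is transcendental over $K_0$. So all $b_w$ vanish and $\lambda=0$, a contradiction.
\end{proof}

\subsection{The Approximate Solution}

Since $B_{[L]}$ is a product of Dedekind domains, we can write $D_{[L]}=P_1\oplus\cdots\oplus P_n$ with each $P_i$ invertible, so that every step of $\Fil$ is one of the modules $P_{\leq j}=P_1\oplus\cdots\oplus P_j$. Choose a connection $\nabla_0$ preserving each $P_i$ and write $\nabla=\nabla_0+A$.

A superscript $(m)$ will denote pullback by $\varphi^m$. We keep the notation $\nabla_0$ for the induced connection on $\End(\varphi^{m*}D_{[L]})$. In what follows, $O(\epsilon)$ denotes a quantity of norm at most $c\epsilon$ with $c$ \emph{independent of $m$}. Since $\varphi(\Omega_T)\subset p\Omega_T$, we have
\begin{equation}\label{estimates}
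A^{(m)}=O(p^{-m}),\qquad\nabla_0(s^{(m)})=O(p^{-m}),\qquad\nabla_0Z=O(\|Z\|),
\end{equation}
for each fixed $s\in\End(D_{[L]})$ and all $Z\in\End(\varphi^{m*}D_{[L]})$.

Choose two generators $a_{l,0},a_{l,1}$ of $\Hom(P_l,P_{l+1})$. For a word $w$ from $l$ to $i$ put $a_w=a_{i-1,c_{i-1}}\cdots a_{l,c_l}$. For $\emptyset\in\mathcal W_i$ this means the projector onto $P_i$. Define monomials $I_w\in\Q[t]$ by $I_\emptyset=1$ and $dI_{wc}=I_w\,df_{l,c}$. Set
\[
\gamma_0=\sum_i\sum_{w\in\mathcal W_i}I_w\,a_w^{(m)},\qquad\theta_l=\sum_ca_{l,c}^{(m)}\,df_{l,c},\qquad\theta=\sum_l\theta_l.
\]
The endomorphism $\gamma_0$ is unipotent. After multiplying the $a_{l,c}$ by a fixed power of $p$, we have $\|\gamma_0-1\|<\delta$ for all $m$. By \eqref{estimates}, $\nabla_0\gamma_0=\gamma_0\theta+O(p^{-m})$. Hence
\begin{equation}\label{approx}
\gamma_0^{-1}\circ\nabla\circ\gamma_0=\nabla_0+A_1,\qquad A_1=\theta+O(p^{-m}).
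\end{equation}

\subsection{The Correction}

For an endomorphism $Z$ of $\varphi^{m*}D_{[L]}$, write $Z_{il}$ for its component in $\Hom(P_l,P_i)^{(m)}$. Let $\mathfrak b$ be the sum of the components with $i\geq l$, and $\mathfrak n$ the sum of those with $i>l$. Let $\mathrm{pr}$ be the projection onto $\mathfrak n$. Define
\[
\mathcal L:\mathfrak b\to\mathfrak n\otimes\Omega,\qquad\mathcal L(Z)=\mathrm{pr}(\nabla_0Z+\theta Z-Z\theta).
\]

\begin{lemma}\label{inverse}
For every $Y\in\mathfrak n\otimes\Omega$ there is $Z\in\mathfrak b$ with $Z=O(\|Y\|)$ and $\mathcal L(Z)=Y+O(p^{-m}\|Y\|)$.
\end{lemma}

\begin{proof}
For $l<i$ we have
\[
\mathcal L(Z)_{il}=\nabla_0Z_{il}-Z_{i,l+1}\theta_l+\theta_{i-1}Z_{i-1,l}.
\]
We put $Z_{11}=0$ and construct the rows of $Z$ in order. The elements $a_w$, for $w$ from $l$ to $i$, generate the projective module $\Hom(P_l,P_i)$. Fix linear forms $a_w^*$ on this module with $\sum_wa_wa_w^*=1$. Pulling these back, we can write
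\[
Y_{il}-\theta_{i-1}Z_{i-1,l}=\sum_wa_w^{(m)}\omega_w,\qquad\omega_w=O(\|Y\|).
\]
Take the $x_w$ of Lemma \ref{scalar}. For $l\leq i$ put $Z_{il}=\sum_wx_wa_w^{(m)}$, the sum being over the words from $l$ to $i$. By \eqref{estimates},
\[
\nabla_0Z_{il}-Z_{i,l+1}\theta_l=\sum_{wc}a_{wc}^{(m)}(dx_{wc}-x_w\,df_{l,c})+O(p^{-m}\|Y\|),
\]
which gives the required $i$th row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perturb}]
For small $Z\in\mathfrak b$ put $\gamma=\gamma_0(1+Z)$. Then $\gamma^{-1}\circ\nabla\circ\gamma=\nabla_0+A_Z$ with
\[
A_Z=(1+Z)^{-1}A_1(1+Z)+(1+Z)^{-1}\nabla_0Z.
\]
Let $\mathcal G(Z)=\mathrm{pr}(A_Z)-\theta$. By \eqref{estimates} and \eqref{approx}, we have $\mathcal G(0)=O(p^{-m})$ and
\[
\mathcal G(Z')-\mathcal G(Z)=\mathcal L(Z'-Z)+O\big(\|Z'-Z\|\max(\|Z\|,\|Z'\|,p^{-m})\big).
\]
Start from $Z_0=0$. Obtain $Z_{s+1}$ from $Z_s$ by subtracting the element which Lemma \ref{inverse} attaches to $Y=\mathcal G(Z_s)$. For $m$ large, induction and the ultrametric inequality give $Z_s=O(p^{-m})$ and $\mathcal G(Z_{s+1})=O(p^{-m}\|\mathcal G(Z_s)\|)$, with constants independent of $s$. So the $Z_s$ converge to some $Z=O(p^{-m})$ with $\mathcal G(Z)=0$. For $m$ large we have $\|\gamma-1\|<\delta$.

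The equation $\mathrm{pr}(A_Z)=\theta$ implies that $\nabla(\gamma P_{\leq j}^{(m)})\subset\gamma P_{\leq j+1}^{(m)}\otimes\Omega$ for all $j<n$. Suppose $\Fil^a=P_{\leq j}$ with $0<j<n$. Since the type is gap-free, $\Fil^{a-1}$ contains $P_{\leq j+1}$. Hence $\gamma(\varphi^{m*}\Fil)$ is transverse.
\end{proof}

\subsection{Proof of Theorem \ref{FLtheorem}}

The equivalence of (1) and (2) is Theorem \ref{classification}. For $(2)\Rightarrow(3)$, split the filtration as $M=\bigoplus M_j$ and take $G_j=\varphi^*M_j$.

Now let $M$ be a lattice of constant type $\mu$. Give the lattice $N=\varphi^*M$ in $\varphi^*D$ the filtration $\Fil^j=\bigoplus_{i\geq j}G_i$. Then $\widetilde N=F^{-1}(M)$, so $N$ satisfies \eqref{divisible}. So do all its pullbacks $\varphi^{m*}N$.

Choose an integral connection $\nabla_1$ on $N$. For large $m$, the pullbacks of $\nabla$ and $\nabla_1$ to $\varphi^{m*}N$ agree modulo $p$. Thus $\nabla$ is integral on $\varphi^{m*}N$, and its reduction has $p$-curvature zero. In particular it is topologically quasi-nilpotent.

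Apply Theorem \ref{perturb} with $L=\Q_p$ and with $\delta$ so small that $\gamma-1\in p^{p-1}\End(\varphi^{m*}N)$. Since $p^{p-2}\widetilde N\subset N\subset\widetilde N$, the automorphism $\gamma$ preserves both $\varphi^{m*}N$ and $\varphi^{m*}\widetilde N$. So $\varphi^{m*}N$ with the transverse filtration $\gamma(\varphi^{m*}\Fil)$ still satisfies \eqref{divisible}. It is a Fontaine-Laffaille module, and its $F$-isocrystal is $D$ by \eqref{pullbackiso}. \qed

\section{Admissible Filtrations in All Weights}\label{admissiblesection}

From now on $T$ is a curve ring and $D$ has generic slopes $\nu$. The goal of this section is the following theorem. The connection plays no part in its proof.

\begin{theorem}\label{admissible}
Let $\mu\geq\nu$ be a gap-free type. For some finite extension $L/\Q_p$ there is an admissible filtration of type $\mu$ on $D_{[L]}$.
\end{theorem}

After a Tate twist we may assume $\mu_n=0$. Put $r=\mu_1$ and $m_i=\#\{j:\mu_j\geq i\}$. Since $\mu$ is gap-free,
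\begin{equation}\label{strict}
m_1>m_2>\cdots>m_r>0.
\end{equation}

\subsection{A Chain of Lattices}

If $\lambda$ occurs $h$ times in $\nu$, then $h\lambda\in\Z$. Replace these $h$ entries by $h$ integers from $\{\lfloor\lambda\rfloor,\lceil\lambda\rceil\}$ with sum $h\lambda$. Doing this for every slope and reordering gives a type $\hat\nu$.

\begin{lemma}\label{rounding}
We have $\nu\leq\hat\nu$, and $\hat\nu\leq\mu'$ for every type $\mu'\geq\nu$. If consecutive entries of $\nu$ differ by at most $1$, then $\hat\nu$ is gap-free.
\end{lemma}

\begin{proof}
Put $\psi_x(c)=\sum_i\max(x_i-c,0)$. For sequences with the same sum, $x\leq y$ is equivalent to $\psi_x\leq\psi_y$. If $y$ is integral it suffices to check this at integers, because $\psi_x$ is convex and $\psi_y$ is linear between integers. The functions $\psi_\nu$ and $\psi_{\hat\nu}$ agree at integers, which gives the first two claims. For the last one, both $\lfloor\lambda\rfloor$ and $\lceil\lambda\rceil$ occur in $\hat\nu$, and $\lambda'\leq\lambda+1$ implies $\lfloor\lambda'\rfloor\leq\lfloor\lambda\rfloor+1$.
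\end{proof}

\begin{proposition}\label{chain}
There are lattices $M_0\subset M_1\subset\cdots\subset M_r=M$ in $D$ such that $M_0=F(\varphi^*M)$ and each $M_i/M_{i-1}$ is a projective $T/p$-module of rank $m_i$.
\end{proposition}

\begin{proof}
We first work at the Shilov point. Let $T_\eta$ be the $p$-adic completion of $T_{(p)}$ and let $\kappa$ be the perfection of its residue field. Then $W(\kappa)$ is the completion of $\bigcup_m\varphi^{-m}(T_\eta)$. View $F$ as a semilinear bijection of $D\otimes_TW(\kappa)$.

In the isoclinic summand of slope $\lambda$, take any lattice $N'$ and form
\[
\sum_{i,j\in\Z,\ i+j\lambda\geq0}p^iF^jN'.
\]
This sum is bounded, so it is a lattice. It is stable under $p^{-\lfloor\lambda\rfloor}F$ and $p^{\lceil\lambda\rceil}F^{-1}$. The direct sum over all $\lambda$ is therefore a lattice on which the elementary divisors of $F$ are the $p^{\hat\nu_j}$.

By density this lattice has a basis in $D\otimes_T\varphi^{-m}(T_\eta)$ for some $m$. Applying $F^m$ does not change the elementary divisors. We thus obtain a $T_\eta$-lattice $N$ in $D\otimes_TT_\eta$ with
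\[
N/F(\varphi^*N)\cong\bigoplus_jT_\eta/p^{\hat\nu_j}.
\]
Here $\hat\nu_j\geq0$ because $\hat\nu\leq\mu$.

The partition $(m_i)$ is conjugate to $\mu$, and $\hat\nu\leq\mu$. By the Gale-Ryser theorem \cite{Ryser}, there is a matrix of zeros and ones with row sums $\hat\nu_j$ and column sums $m_i$. Start from $N_0=F(\varphi^*N)$. At the $i$th step, increase the length in the $j$th summand by one whenever the $(j,i)$ entry is $1$. This gives a chain $N_0\subset\cdots\subset N_r=N$ in which $N_i/N_{i-1}$ is killed by $p$ and has length $m_i$.

Put $M_i=D\cap N_i$. It is a finite reflexive $T$-module, hence projective, and $M_i\otimes_TT_\eta=N_i$. A lattice in $D$ is determined by its base change to $T_\eta$, so $M_0=F(\varphi^*M_r)$. The quotient $M_i/M_{i-1}$ embeds in $N_i/N_{i-1}$. It is therefore torsion-free of rank $m_i$ over the Dedekind domain $T/p$.
\end{proof}

\subsection{The Kisin Module}

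\begin{lemma}\label{general}
Let $U$ and $Q$ be finite projective $B$-modules with $\mathrm{rank}\,U<\mathrm{rank}\,Q$. The split injections are dense in $\Hom(U,Q)$.
\end{lemma}

\begin{proof}
Suppose first that $U$ has rank one. Write $\Hom(U,Q)=P\oplus P'$ with $P$ invertible and $P'\neq0$. After a small change, the first component of a given map is nonzero, so it has finitely many zeros. Choose $s\in P'$ which vanishes at none of them. For all large $N$, adding $p^Ns$ gives a map which vanishes nowhere.

In general write $U=U_1\oplus U_2$ with $U_1$ invertible. First make the map split injective on $U_1$. Then apply induction to $U_2\to Q/U_1$, and lift the perturbation to $Q$ by a fixed section.
\end{proof}

Let $\GS=T\llbracket u\rrbracket$ with $\varphi(u)=u^p$, and let $E=p-u$. Thus $\GS/E=T$ and $\GS[E^{-1}]/u=B$.

\begin{proposition}\label{kisin}
There are finite projective $\GS$-modules
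\[
M_0\otimes_T\GS=\GM_0\subset\GM_1\subset\cdots\subset\GM_r\subset\GM_0[E^{-1}]
\]
reducing to the $M_i$ modulo $u$, with the following properties.
\begin{enumerate}
\item $\GQ_i=\GM_i/\GM_{i-1}$ is projective of rank $m_i$ over $\GS/E$, and multiplication by $E$ identifies it with a direct summand of $\GM_{i-1}/E$.
\item For $1\leq i<r$, the map $E:\GQ_{i+1}[p^{-1}]\to\GQ_i[p^{-1}]$ is split injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $\GM_i$ has been constructed. The submodule $pM_{i+1}/pM_i$ of $M_i/p$ is a direct summand of rank $m_{i+1}$. Indeed, the quotient is the kernel of the surjection of projective modules $M_{i+1}/p\to M_{i+1}/M_i$. Lift this summand to a split injection of $T$-modules $\iota:U\to\GM_i/E$.

If $i\geq1$, let $q:\GM_i/E\to\GQ_i$ be the projection and let $s$ be a section of it. We may replace $\iota$ by $\iota+p\,s\circ h$ for any $h\in\Hom(U,\GQ_i)$. This changes $q\iota$ by $ph$. By \eqref{strict} and Lemma \ref{general}, we can arrange that $q\iota$ is split injective after inverting $p$.

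The ring $\GS$ is $E$-adically complete, so there is a decomposition $\GM_i=\mathfrak U\oplus\mathfrak U'$ with $\mathfrak U/E=\iota(U)$. Put $\GM_{i+1}=E^{-1}\mathfrak U\oplus\mathfrak U'$. It reduces to $M_{i+1}$ modulo $u$ and satisfies (1). The map in (2) is $q\iota$.
\end{proof}

Put $\GM=\GM_r$, and choose an isomorphism $\GM\cong M\otimes_T\GS$ which is the identity modulo $u$. Then
\[
F_{\GM}:\varphi^*\GM\cong\varphi^*M\otimes_T\GS\xrightarrow{\ F\ }\GM_0\subset\GM
\]
makes $\GM$ a Kisin module which reduces to $(M,F)$. The map $F_{\GM}$ is an isomorphism after inverting $E$.

\subsection{The Lattice of the Kisin Module}

Let $\cO'=T\langle u/p\rangle[p^{-1}]$. This ring is stable under $\varphi$, the element $\varphi(E)$ is a unit in it, and its $E$-adic completion is $B\llbracket E\rrbracket$. So $D\otimes_B\cO'$ and $\varphi^*\GM\otimes_{\GS}\cO'$ are $\varphi$-modules with bijective linearized Frobenius, and $F$ identifies them modulo $u$.

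As in \cite[Lemma 1.2.6]{Kisin}, this identification lifts uniquely to a $\varphi$-equivariant isomorphism
\[
\eta:D\otimes_B\cO'\to\varphi^*\GM\otimes_{\GS}\cO'.
\]
To see this, start with any lift and iterate the Frobenius of the $\Hom$ module. The $j$th difference has norm at most $c^j|p|^{p^j}$ for some constant $c$, so the iterates converge. The same estimate gives uniqueness, and exchanging the two modules gives the inverse.

Using $\eta$ we identify $\GM_0\otimes B\llbracket E\rrbracket$ with $D\llbracket E\rrbracket$. Put $\Xi_i=\GM_i\otimes_{\GS}B\llbracket E\rrbracket\subset D(\!(E)\!)$. The $\varphi$-equivariant map $\GS\to\Ainf(R^+)$ with $u\mapsto[p^\flat]$ induces a map $B\llbracket E\rrbracket\to\BdR^+(R)$ with $E\mapsto\xi$. Let $\Xi_{\GM}=\Xi_r\otimes\BdR^+(R)$.

\begin{lemma}\label{shtuka}
The lattice $\Xi_{\GM}$ is admissible.
\end{lemma}

\begin{proof}
This is the usual modification attached to a shtuka with one leg \cite[\S12.4]{SW}. Pull $\GM$ back to $\Spa\,\Ainf(R^+)\setminus\{[p^\flat]=0\}$. This space has the radius function $\rho=\log|[p^\flat]|/\log|p|$, which Frobenius multiplies by $p$. The map $F_{\GM}$ is an isomorphism away from the divisor $\xi=0$, which lies at $\rho=1$.

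Near $\rho=0$ we get a $\varphi$-module over the integral Robba ring. By Theorem \ref{KLtheorem}(3), the restriction of $\GM$ to $0<\rho\leq1$ descends to a bundle $\Lambda\otimes\cO$ on $\mathrm{FF}_S$, with $\Lambda$ a $\Z_p$-local system. The ring $\cO'$ maps to the functions on $\rho\geq1$. There $\eta$ shows that $\varphi^*\GM$ descends to $\cE(D)$.

The map $F_{\GM}$ identifies these two bundles away from the divisor $S$. Their completions along $S$ are $\GM\otimes\BdR^+(R)$ and $\varphi^*\GM\otimes\BdR^+(R)$. Hence $\cE(D,\Xi_{\GM})=\Lambda\otimes\cO$.
\end{proof}

\begin{lemma}\label{type}
There are a filtration $\Fil$ of type $\mu$ on $D$ and a polynomial $g(z)\in1+z\,\End(D)[z]$ such that $\Xi_{\GM}=g(\xi)\,\Xi(\Fil)$.
\end{lemma}

\begin{proof}
We have $\Xi_i/\Xi_{i-1}=\GQ_i[p^{-1}]$. Put $\GQ_{r+1}=0$. By Proposition \ref{kisin}(2) we can write $\GQ_i[p^{-1}]=E\GQ_{i+1}[p^{-1}]\oplus G_i$ for $1\leq i\leq r$. Choose $B$-linear lifts $s_i:G_i\to\Xi_i$.

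By Proposition \ref{kisin}(1), the maps $E^is_i$ modulo $E$ identify $\bigoplus_{i\geq1}G_i$ with a direct summand of $\Xi_0/E=D$. Choose a complement $G_0$. The rank of $G_i$ is the multiplicity of $i$ in $\mu$, so $\Fil^j=\bigoplus_{i\geq j}G_i$ has type $\mu$.

Let $g$ be the $B\llbracket E\rrbracket$-linear endomorphism of $D\llbracket E\rrbracket$ which is the identity on $G_0$ and $E^is_i$ on $G_i$. It is the identity modulo $E$, so it is an automorphism. The module $g(\bigoplus_iE^{-i}G_i\llbracket E\rrbracket)$ lies between $\Xi_0$ and $\Xi_r$. It contains lifts of all of $\Xi_j/\Xi_{j-1}=\bigoplus_{i\geq j}E^{i-j}G_i$ for each $j$, so it equals $\Xi_r$. This equality depends only on $g$ modulo $E^{r+1}$. We may therefore replace $g$ by a polynomial in $E$.
\end{proof}

\subsection{Proof of Theorem \ref{admissible}}

Colmez proved that $\overline{\Q}_p$ is dense in $\BdR^+(\Cp)$ \cite[Th\'eor\`eme 3.1]{Colmez}. Choose $\epsilon_i\in\overline{\Q}_p$ converging to $\xi$, and put $L_i=\Q_p(\epsilon_i)$. Reducing modulo $\xi$ shows that $\epsilon_i\to0$ in $\Cp$. So for large $i$, the endomorphism $g(\epsilon_i)$ of $D_{[L_i]}$ is invertible, and $g(\epsilon_i)\Fil$ is a filtration of type $\mu$. By Lemma \ref{type} its lattice is
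\[
g(\epsilon_i)\,\Xi(\Fil)=g(\epsilon_i)g(\xi)^{-1}\,\Xi_{\GM}.
\]
The automorphisms $g(\epsilon_i)g(\xi)^{-1}$ of $D\otimes_T\BdR^+(R)$ converge to $1$. By Lemmas \ref{shtuka} and \ref{open}, this lattice is admissible for large $i$. \qed

\section{Existence of Crystalline Lifts}

\subsection{Proof of Theorem \ref{main}}

Suppose $D$ has a crystalline lift of type $\mu$. The slopes of $D$ equal $\nu$ on a dense open subset of $C$ \cite[\S2.3]{Katz}. Take a classical point of $X_K$ reducing into this subset. The stalk there is crystalline with slopes $\nu$ and weights $\mu$, so weak admissibility gives $\nu\leq\mu$. This direction holds for every type.

Conversely, let $\mu\geq\nu$ be gap-free. Theorem \ref{admissible} gives a field $L$ and an admissible filtration $\Fil$ of type $\mu$ on $D_{[L]}$. The map $\widetilde T\otimes L\to\BdR^+(R)$ is continuous. So by Lemma \ref{open} there is $\delta>0$ with the following property: $\beta\,\Xi(\Fil)$ is admissible for every automorphism $\beta$ of $D\otimes_T\widetilde T\otimes_{\Z_p}L$ with $\|\beta-1\|<\delta$.

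Apply Theorem \ref{perturb} with this $\delta$. We get a transverse filtration $\Fil'=\gamma(\varphi^{m*}\Fil)$ on $D'_{[L]}$, where $D'=\varphi^{m*}D$. Since $\varphi\otimes1$ is an isometric automorphism of $\widetilde T\otimes L$, we can write $\gamma=\varphi^{m*}\beta$ with $\|\beta-1\|<\delta$. The bundle $\cE(D',\Xi(\Fil'))$ on $\mathrm{FF}_S$ is then the pullback of $\cE(D,\beta\,\Xi(\Fil))$ by the $m$th power of the partial Frobenius. Hence $\Fil'$ is admissible as well as transverse.

Since $S\to X_{[L]}$ is surjective, the local system $\V(D',\Fil')$ is defined on $X_{[L]}$. It has a $\Z_p$-lattice over $S$. By Section \ref{perfectoidsection} and spreading out, it has a lattice after we enlarge $L$ and pull back by some $\varphi^j$. This pullback is $\V(\varphi^{j*}D',\varphi^{j*}\Fil')$, and $\varphi^{j*}D'\cong D$ by \eqref{pullbackiso}.

Restrict to a component $X_K$ of $X_{[L]}$, and enlarge $K$ so that $C$ has a point over its residue field. By Proposition \ref{criterion}, the lattice is a crystalline lift of $D$ of type $\mu$. \qed

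\begin{remark}
The extension of $K_0$ cannot be omitted in general, for the same reason as in \cite[\S1]{FR}. Take $T=\Z_p\langle t\rangle$, the trivial $F$-isocrystal of rank three, and $\mu=(1,0,-1)$. For any filtration defined over $\Q_p$, the line $\Fil^1$ at $t=0$ is a subisocrystal which violates weak admissibility.
\end{remark}

\subsection{Proof of Theorem \ref{every}}

For (1), write $D$ as a direct sum of indecomposable $F$-isocrystals. The formation of $\hat\nu$ is compatible with direct sums, so we may assume that $D$ is indecomposable. By \cite[Theorem 1.1.5]{DK}, consecutive entries of $\nu$ differ by at most $1$. By Lemma \ref{rounding}, $\hat\nu$ is gap-free and $\nu\leq\hat\nu$. Theorem \ref{main} now gives the lift.

For (2), it remains to show that the type of a lift is gap-free. If it had a gap, then $\Fil^{j+1}=\Fil^j$ would be a nonzero proper submodule of $D_K$ for some $j$. By transversality this submodule would be stable under $\nabla$, which contradicts irreducibility. \qed

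\end{document}
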